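\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}{Assumption}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\vp}{\varphi}
\newcommand{\tvp}{\tilde\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof of convergence to the Brownian CRT for critical branching Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the invariance principle of Horton and Powell: the genealogical tree of a critical non-local branching Markov process with finite variance, conditioned to survive for a long time and rescaled, converges to the Brownian continuum random tree. We observe the process at multiples of a large time $t$, keeping only the particles whose descendants survive for a further time $t$. By Kolmogorov's survival estimate, these particles asymptotically form a geometric Galton--Watson tree, which is the tree of a simple random walk excursion. A variance bound then shows that they carry equal shares of the mass. The argument needs two fewer assumptions than the original, and also gives uniform convergence of the height function.
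\end{abstract}

\section{Introduction}

\subsection{Branching Markov Processes}

We work in the setting of \cite{HP}. Fix a Lusin space $E$. We write $L^+_\infty(E)$ for the bounded measurable functions $E\to[0,\infty)$, $\norm{\cdot}$ for the supremum norm, and $\langle g,\mu\rangle$ for the integral of $g$ against a measure $\mu$.

A branching Markov process is specified by a Markov process $(\xi,\mathbf P)$ on $E$, which may be killed, a rate $\gamma:E\to[0,\infty)$, and for each $x\in E$ the law $\mathcal P_x$ (with expectation $\mathcal E_x$) of a random list $(x_1,\dots,x_N)$ of $N\ge0$ points of $E$. Each particle moves as $\xi$, and leaves no children if it is killed. While at $x$ it branches at rate $\gamma(x)$, meaning that it is replaced by children at positions drawn from $\mathcal P_x$. The children then follow the same rules independently. The order in which they are listed is arbitrary.

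Let $N_t$ be the number of particles alive at time $t$, let $x_1(t),\dots,x_{N_t}(t)$ be their positions, and put $X_t=\sum_i\delta_{x_i(t)}$. Under $\PP_x$ the process starts from one particle at $x$. For $g\in L_\infty^+(E)$, set
\[
\psi_t[g](x):=\EE_x[\langle g,X_t\rangle],\qquad
\cV[g](x):=\mathcal E_x\Big[\sum_{i\ne j}g(x_i)g(x_j)\Big],
\]
and define $\cV_M[g]$ like $\cV[g]$, with a factor $\I_{\{N\le M\}}$ inside the expectation.

\begin{ass}\label{A:main}
The following four conditions are in force throughout.
\begin{description}\setlength{\itemsep}{0em}
\item[(VAR)] The functions $\gamma$ and $x\mapsto\mathcal E_x[N^2]$ are bounded.
\item[(CAD)] The paths of $\xi$ are c\`adl\`ag.
\item[(PF)] There are a strictly positive $\vp\in L_\infty^+(E)$ and a probability measure $\tvp$ on $E$, with $\langle\vp,\tvp\rangle=1$, such that $\psi_t[\vp]=\vp$ and $\langle\psi_t[g],\tvp\rangle=\langle g,\tvp\rangle$ for all $t\ge 0$ and $g\in L_\infty^+(E)$. For some $\eps>0$,
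\[
\sup_{0\le g\le1}\big\|\vp^{-1}\psi_t[g]-\langle g,\tvp\rangle\big\|=O(e^{-\eps t}),\qquad t\to\infty.
\]
\item[(ERG)] For some $c_0,M\in(0,\infty)$, every $g\in L_\infty^+(E)$ satisfies
\[
\langle\gamma\cV_M[g],\tvp\rangle\ge c_0\langle g,\tvp\rangle^2 .
\]
\end{description}
\end{ass}

These conditions are part of \cite[Assumption 1]{HP}, and examples can be found there. That assumption has two further items: almost sure extinction (EXT), and a condition (CC) placing $\vp^2$ in the domain of the extended generator of $\xi$. We need neither, and (EXT) will follow from Proposition \ref{prop:K}. The limit depends on the model only through
\[
\Sigma:=\langle\gamma\cV[\vp],\tvp\rangle,
\]
which is finite by (VAR) and positive by (ERG).

\subsection{Main result}

Let $(T,d,\nu,\mathbf r)$ be the genealogical tree, with its genealogical distance, length measure and root. Let $L$ be its total length and $h$ the height function of its depth-first exploration; see Sections \ref{subsec:labels} and \ref{subsec:mm} for definitions. We study
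\[
\mathcal T_{n,x}:=\Big(T,\frac1n d,\frac1{n^2}\nu,\mathbf r\Big)\quad\text{under }\PP_x(\,\cdot\mid N_n>0).
\]
Let $\ee$ be an excursion of reflected Brownian motion of speed (variance per unit time) $4/\Sigma$, conditioned to reach height $1$. Write $\tau$ for its duration, and $\mathcal T_\ee$ for the continuum random tree (CRT) that it codes. Both $h$ and $\ee$ are extended by zero outside their intervals of definition.

\begin{thm}\label{thm:main}
Suppose that Assumption \ref{A:main} holds, and let $x\in E$. Then, as $n\to\infty$,
\[
\mathcal T_{n,x}\overset{d.}{\to}\mathcal T_\ee
\]
in the Gromov--Hausdorff-weak topology. Moreover, the process under $\PP_x(\,\cdot\mid N_n>0)$ can be coupled with $\ee$ so that
\begin{equation}\label{eq:height}
\sup_{s\ge0}\Big|\frac{h_{n^2s}}{n}-\ee_s\Big|+\Big|\frac{L}{n^2}-\tau\Big|\to0\quad\text{in probability.}
\end{equation}
\end{thm}

The first assertion is \cite[Theorem 1]{HP}, with one constant corrected as follows.

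\begin{rem}[The speed of the excursion]\label{rem:speed}\rm
In \cite{HP} the speed is printed as $\sigma^2(f)=\langle f,\tvp\rangle$, for a certain function $f$. Expanding its definition gives $f=\mathcal L\vp^2+\gamma\cV[\vp]$, where $\mathcal L$ generates $\psi$, so $\sigma^2(f)=\Sigma$. This is the speed of the martingale used in \cite{HP}. In Section 3.3 of that paper the height is found to be $2/\Sigma$ times the martingale, so its speed is $4/\Sigma$, as in the discrete time result of \cite{FR}. The two normalisations give the same metric space, with measures that differ by the factor $\Sigma^2/4$.

Scaling shows that the correction is necessary. For critical binary branching at rate $\gamma$ we have $\sigma^2(f)=\Sigma=\gamma$. Doubling $\gamma$ halves all lengths in $T$, and hence doubles the limit of $L/n^2$ given $N_n>0$. Doubling the speed of $\ee$, however, halves $\tau$.
\end{rem}

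The proof compares $T$ and $\ee$ with one and the same discrete tree. From the branching process we need only two moment bounds and the asymptotics of the survival probability, all of which are proved below. Beyond these we use textbook facts, such as Doob's inequality and elementary properties of Brownian motion. In particular, no invariance principle for trees is assumed, even in the single-type case.

\subsection{Literature}

The Brownian CRT was obtained as a limit of Galton--Watson trees by Aldous \cite{Aldous}; see \cite{DLG} for the approach through height functions. Miermont \cite{Miermont} and de Raph\'elis \cite{Raphelis} treated multitype trees, and Powell \cite{Powell} treated branching diffusions in bounded domains. For a general type space there are two proofs that we know of. Foutel-Rodier \cite{FR} works in discrete time, assumes moments of all orders, and computes the moments of the tree by a many-to-few formula. Horton and Powell \cite{HP} prove a functional central limit theorem for a depth-first martingale, and relate this martingale to the height through a spine decomposition and the Yaglom limit. Both papers first obtain Gromov-weak convergence and then strengthen it by a lower mass bound. None of these steps is needed here.

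Our argument draws on several older ideas. Erasing the part of a tree that is close to its leaves goes back to Kesten \cite{Kesten} and Neveu \cite{Neveu}, and was applied to the Brownian excursion by Neveu and Pitman \cite{NP} and Le Gall \cite{LG}. The closest precedent for our strategy is the work of Duquesne and Winkel \cite{DW}, who use erasure in proving Gromov--Hausdorff invariance principles for single-type trees. Geometric limit laws for reduced critical processes appear in \cite{FS}, and the device of reading a conditional limit law from the survival probability at a later time is classical, see \cite{Slack}. The coding of the geometric tree by a random walk is due to Harris \cite{Harris}, and we embed the walk in Brownian motion as in Knight \cite{Knight}. The survival estimate for the present class of processes was proved in \cite{HHKW,HKMPR}. What we add is the observation that the erased tree, sampled on a grid of heights, forgets the types, together with a level-by-level estimate that recovers the mass and the height function from it.

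\paragraph{Outline of the paper.} Section \ref{sec:prelim} proves the estimates on the branching process, sets up the coding of trees, and finds the geometric tree inside $\ee$. In Section \ref{subsec:skeleton} we define the skeleton of $T$ and state two propositions, on its shape and on the times at which its vertices are explored. They are proved in Section \ref{subsec:proofs}, and Theorem \ref{thm:main} is deduced in Section \ref{subsec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Moments and survival probability}\label{subsec:survival}

The letters $c$ and $C$ denote positive finite constants that depend only on $\xi$, $\gamma$ and the offspring laws. By (VAR) we have $\psi_t[1]\le e^{Ct}$, and only finitely many particles are born in any bounded time interval. Combining this bound for small $t$ with (PF) for large $t$ gives, for all $t\ge0$ and $g\in L_\infty^+(E)$,
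\begin{equation}\label{eq:mean}
\big\|\psi_t[g]-\langle g,\tvp\rangle\vp\big\|\le Ce^{-\eps t}\norm g,\qquad\text{and in particular}\qquad \EE_x[N_t]\le C.
\end{equation}

Set $u_t(x):=\PP_x(N_t>0)$. This is positive, since $\psi_t[\vp](x)=\vp(x)>0$. For measurable $g:E\to[0,1]$, keep each child $x_i$ independently with probability $g(x_i)$, let $B_g$ be the number kept, and put
\[
\cA[g](x):=\gamma(x)\,\mathcal E_x[(B_g-1)^+].
\]
For an integer $k\ge0$ we have $(k-1)^+\le k(k-1)/2$, and also $(k-1)^+\ge k(k-1)/M$ if $k\le M$. Therefore
\begin{equation}\label{eq:A}
\frac1M\gamma\cV_M[g]\le\cA[g]\le\frac12\gamma\cV[g]\le C\norm g^2.
\end{equation}

\begin{lemma}\label{lem:moments}
For all $t\ge0$ and $x\in E$,
\begin{align}
u_t&=\psi_t[1]-\int_0^t\psi_{t-s}\big[\cA[u_s]\big]\,ds,\label{eq:evol}\\
\EE_x[N_t^2]&\le C(1+t).\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
For a branching event before time $t$, let $Z_1,\dots,Z_N$ be the numbers of descendants at time $t$ of the children, and let $B$ be the number of non-zero $Z_i$. Summing over all such events,
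\[
N_t-\I_{\{N_t>0\}}=\sum_{\text{events}}(B-1)^+,\qquad N_t(N_t-1)=\sum_{\text{events}}\ \sum_{i\ne j}Z_iZ_j .
\]
The first identity counts the leaves of the tree formed by the ancestral lines of the particles alive at time $t$. The second sorts pairs of particles by the event at which their lines separate.

Branching events occur at time $r$ and position $y$ with mean measure $\gamma(y)\,\EE_x[X_r(dy)]\,dr$. Given an event at time $t-s$ and the positions of the children, the $Z_i$ are independent, are non-zero with probabilities $u_s(x_i)$, and have means $\psi_s[1](x_i)$. Taking expectations gives \eqref{eq:evol}, and also
\[
\EE_x[N_t(N_t-1)]=\int_0^t\psi_{t-s}\big[\gamma\cV[\psi_s[1]]\big](x)\,ds,
\]
which is at most $Ct$ by (VAR) and \eqref{eq:mean}.
\end{proof}

The pointwise form of the next result is \cite[Theorem 1]{HKMPR}, where extinction is assumed. We include a proof because we need uniformity in $x$. It follows the scheme of \cite{HHKW}, in which rough bounds are established first and then sharpened.

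\begin{prop}[Kolmogorov estimate]\label{prop:K}
We have $\norm{u_t}\le C/(1+t)$ for all $t\ge0$, and
\[
\Big\|\,t\,u_t-\frac{2}{\Sigma}\vp\,\Big\|\to0,\qquad t\to\infty.
\]
\end{prop}

\begin{proof}
Let $a_t:=\langle u_t,\tvp\rangle>0$. Integrating \eqref{eq:evol} against $\tvp$ gives
\begin{equation}\label{eq:a}
a_t=1-\int_0^t\langle\cA[u_s],\tvp\rangle\,ds,\qquad\text{hence}\qquad
\frac1{a_t}=1+\int_0^t\frac{\langle\cA[u_s],\tvp\rangle}{a_s^2}\,ds.
\end{equation}
By \eqref{eq:A} and (ERG) the last integrand is at least $c_0/M$, so $a_t\le C/(1+t)$. A union bound at time $t$ and \eqref{eq:mean} now give $u_{2t}\le\psi_t[u_t]\le a_t\vp+Ce^{-\eps t}$, which proves the first claim. In the other direction, Cauchy--Schwarz and \eqref{eq:second} yield
\[
\vp(x)^2=\EE_x[\langle\vp,X_t\rangle]^2\le C(1+t)\,u_t(x),
\]
so $a_t\ge c/(1+t)$.

Multiply the first identity in \eqref{eq:a} by $\vp$ and subtract it from \eqref{eq:evol}. By \eqref{eq:mean} and \eqref{eq:A},
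\[
\norm{u_t-a_t\vp}\le Ce^{-\eps t}+C\int_0^te^{-\eps(t-s)}\norm{u_s}^2\,ds=O(t^{-2}).
\]
Thus $u_t/a_t\to\vp$ uniformly. Since $(k-1)^+=k(k-1)/2$ for $k\le2$, for a fixed list of children the mean of $(B_g-1)^+$ is $\frac12\sum_{i\ne j}g(x_i)g(x_j)+O(\norm g^3)$. It is also at most $N^2\norm g^2$. Taking $g=u_t$, dominated convergence and (VAR) give $\langle\cA[u_t],\tvp\rangle/a_t^2\to\Sigma/2$. By \eqref{eq:a}, $ta_t\to2/\Sigma$, and the second claim follows.
\end{proof}

In particular the process dies out almost surely, so only finitely many particles are ever born.

\subsection{Labelling}\label{subsec:labels}

Give the particles their Ulam--Harris labels, so that the children of $v$ are $v1,v2,\dots$. Let $[b_v,d_v)$ be the time interval during which $v$ is alive, and let $\mathcal F_t$ contain the history of the labelled process up to time $t$. A \emph{point} is a pair $q=(v,r)$ with $r\in[b_v,d_v)$, and $r$ is its \emph{height}. The points at height $r$ thus correspond to the particles alive at time $r$. The \emph{descendants} of $(v,r)$ are the points $(w,r')$ such that $r'\ge r$ and $w$ equals or descends from $v$. A point at height $r$ has exactly one ancestor at each height in $[0,r]$.

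The depth-first exploration takes the particles in lexicographic order and runs through the points of each one upwards at unit speed. It lasts for time $L=\int_0^\infty N_r\,dr$, and $h_s$ is the height of the point visited at time $s<L$. We will use the following property, which is immediate from the lexicographic order.
\begin{enumerate}[label=\textbf{(I)}]
\item The descendants of a point $q$ are exactly the points visited during some interval of time, and this interval begins with the visit to $q$.
\end{enumerate}

\subsection{Metric measure spaces and convergence}\label{subsec:mm}

Let $f$ be a non-negative c\`adl\`ag function with a given duration $L_f>0$, vanishing at $0$ and on $[L_f,\infty)$. For $s\le s'$ set
\[
d_f(s,s')=d_f(s',s):=f(s)+f(s')-2\inf_{[s,s']}f.
\]
The tree $\mathcal T_f$ is the completion of the quotient of $[0,\infty)$ by $\{d_f=0\}$. It is rooted at the class of $0$ and carries the image of Lebesgue measure on $[0,L_f)$. Taking $f=\ee$ defines $\mathcal T_\ee$, and taking $f=h$ defines $(T,d,\nu,\mathbf r)$, where completion only adds the finitely many leaves. Thus $\mathcal T_{n,x}$ is coded by $s\mapsto h_{n^2s}/n$, with duration $L/n^2$. All these trees are compact, and their measures have full support.

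A sequence of such spaces converges in the \emph{Gromov--Hausdorff-weak} topology if the spaces and their limit embed isometrically in one complete separable metric space, in which the roots converge, the spaces converge in Hausdorff distance, and the measures converge weakly. For two spaces, let $d_{\rm GHP}$ be the infimum, over isometric embeddings in a common space, of the largest of three numbers: the distance between the roots, the Hausdorff distance, and the Prokhorov distance. Convergence in $d_{\rm GHP}$ implies Gromov--Hausdorff-weak convergence, as one sees by gluing all the spaces to a single copy of the limit. The following bound is standard (compare \cite{ADH}).

\begin{lemma}\label{lem:coding}
We have $d_{\rm GHP}(\mathcal T_f,\mathcal T_g)\le2\norm{f-g}+|L_f-L_g|$.
\end{lemma}

\begin{proof}
Let $\delta>\norm{f-g}$, so that $|d_f-d_g|\le4\delta$. We may then extend the two metrics to the disjoint union by declaring the distance from $s\in\mathcal T_f$ to $s'\in\mathcal T_g$ to be $2\delta+\inf_{r\ge0}\{d_f(s,r)+d_g(r,s')\}$. The two points coded by any one time are at distance $2\delta$. This bounds the root and Hausdorff distances by $2\delta$, and the Prokhorov distance by $2\delta+|L_f-L_g|$.
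\end{proof}

\subsection{The geometric tree in a Brownian excursion}\label{subsec:geometric}

Let $\sG$ be the Galton--Watson plane tree in which a vertex has $k\ge0$ children with probability $2^{-k-1}$. It is almost surely finite. Let $\sG_m$ be $\sG$ conditioned to have a vertex in generation $m-1$, the root being in generation $0$.

For a plane tree with $p$ vertices, we write $H_0,\dots,H_{p-1}$ for the generations of the vertices in depth-first order, and put $H_p:=0$. For a given $m$, we also put
\[
s_j:=\frac{\Sigma j}{2m^2}.
\]

\begin{lemma}\label{lem:embed}
The trees $\sG_m$ can be coupled with $\ee$ so that, as $m\to\infty$,
\[
\max_{0\le j\le p}\Big|\frac{H_j}{m}-\ee_{s_j}\Big|+|s_p-\tau|\to0\quad\text{in probability.}
\]
\end{lemma}

\begin{proof}
A positive excursion of simple random walk defines a tree as follows. Each step from $k$ to $k+1$ is a vertex in generation $k$, and its children are the steps from $k+1$ to $k+2$ made before the walk returns to $k$. By the Markov property this tree has the law of $\sG$. It has a vertex in generation $m-1$ exactly when the walk reaches $m$. Vertex number $j$ in depth-first order is preceded by $j$ up-steps and $j-H_j$ down-steps, so it starts at time $2j-H_j$ from level $H_j$. The same formula with $j=p$ gives the end of the excursion.

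Let $\beta$ be a Brownian motion of speed $4/\Sigma$ started from $0$. We realise $\ee$ as the first excursion of $|\beta|$ to reach $1$, and let $[\alpha,\alpha+\tau]$ be its excursion interval. Put $\rho_0=0$, and let $\rho_{i+1}$ be the first time after $\rho_i$ at which $\beta$ has moved by $1/m$. Then $m|\beta_{\rho_i}|$ is a reflected simple random walk. Its first excursion to reach $m$ defines a copy of $\sG_m$. If this excursion starts at index $i_0$, then $\rho_{i_0}\le\alpha<\rho_{i_0+1}$ and $\rho_{i_0+2p}=\alpha+\tau$. Hence
\[
\frac{H_j}{m}=\ee_{r_j}\quad(0\le j\le p)\qquad\text{and}\qquad r_p=\tau,\qquad\text{where } r_j:=\rho_{i_0+2j-H_j}-\alpha .
\]

The increments of $(\rho_i)$ are i.i.d.\ with mean $\Sigma/(4m^2)$ and variance $Cm^{-4}$. By Doob's inequality, for every fixed $R$,
\[
\max_{i\le Rm^2}\Big|\rho_i-\frac{\Sigma i}{4m^2}\Big|\to0\quad\text{in probability.}
\]
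Since $\alpha+\tau$ does not depend on $m$, it follows that $(i_0+2p)/m^2$ is tight, and then that $\alpha-\rho_{i_0}\to0$ in probability. As $H_j\le m\norm\ee$, we obtain $\max_j|r_j-s_j|\to0$ in probability. The uniform continuity of $\ee$ finishes the proof.
\end{proof}

\section{Convergence to the CRT}\label{sec:proof}

\subsection{The skeleton}\label{subsec:skeleton}

Fix $t>0$. The \emph{skeleton} $\sS_t$ is the plane tree whose generation $k\ge0$ consists of
\[
\text{the points at height $kt$ that have a descendant at height $(k+1)t$.}
\]
The parent of a vertex in generation $k\ge 1$ is its ancestor at height $(k-1)t$, and siblings are ordered as in the depth-first exploration. The skeleton is empty if and only if $N_t=0$. More generally, for every integer $m\ge1$,
\begin{equation}\label{eq:cond}
\{N_{mt}>0\}=\{\sS_t\text{ has a vertex in generation }m-1\}.
\end{equation}

When $\sS_t$ is not empty, we list its vertices in depth-first order as $q_0,\dots,q_{p-1}$, with generations $H_0,\dots,H_{p-1}$, and let $\sigma_j$ be the time at which the exploration of $T$ visits $q_j$. Thus $0=\sigma_0<\dots<\sigma_{p-1}<L$. We set $\sigma_p:=L$ and, as before, $H_p:=0$. These data determine $h$ up to a small error.

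\begin{lemma}\label{lem:sandwich}
If $0\le j<p$ and $\sigma_j\le s<\sigma_{j+1}$, then
\[
(H_{j+1}-1)t\le h_s\le(H_j+2)t.
\]
\end{lemma}

\begin{proof}
Let $q$ be the point visited at time $s$. The lower bound is trivial if $j+1=p$. Otherwise the parent of $q_{j+1}$ is some $q_i$ with $i\le j$. Since $\sigma_i\le s<\sigma_{j+1}$, property (I) shows that $q$ descends from $q_i$, whose height is $(H_{j+1}-1)t$.

For the upper bound we may suppose that $(k+1)t\le h_s<(k+2)t$ for some $k\ge0$. The ancestor of $q$ at height $kt$ is then a vertex $q_i$. It is visited before $q$, so $\sigma_i\le\sigma_j\le s$. By (I), $q_j$ descends from $q_i$, and hence $H_j\ge k$.
\end{proof}

It remains to identify the shape of the skeleton and the times $\sigma_j$. The next two propositions do this; in both, $x\in E$ is fixed.

\begin{prop}\label{prop:shape}
As $t\to\infty$, the law of $\sS_t$ under $\PP_x(\,\cdot\mid N_t>0)$ converges in total variation to that of $\sG$.
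\end{prop}

\begin{prop}\label{prop:clock}
Let $n=mt$ with $m$ an integer, and let $m$ and $t$ both tend to infinity. Then, under $\PP_x(\,\cdot\mid N_n>0)$,
\[
\max_{0\le j\le p}\Big|\frac{\sigma_j}{n^2}-s_j\Big|\to0\quad\text{in probability.}
\]
\end{prop}

\subsection{Proofs of Propositions \ref{prop:shape} and \ref{prop:clock}}\label{subsec:proofs}

\begin{proof}[Proof of Proposition \ref{prop:shape}]
Let $\Delta_k(t,x)$ be the total variation distance between the two laws when both trees are restricted to generations $0,\dots,k$. Since $\sG$ is almost surely finite, it suffices to show that $\Delta_k(t,x)\to0$ for every $k\ge1$ and $x\in E$. We use induction on $k$.

Let $K$ be the number of particles at time $t$ that have a descendant at time $2t$. On $\{N_t>0\}$, this is the number of children of the root of $\sS_t$. For $\theta\in(0,1)$, the branching property at time $t$ gives
\begin{align*}
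\EE_x\big[1-(1-\theta)^K\big]&=\EE_x\Big[1-\prod_{i=1}^{N_t}\big(1-\theta u_t(x_i(t))\big)\Big],\\
u_{t+t/\theta}(x)&=\EE_x\Big[1-\prod_{i=1}^{N_t}\big(1-u_{t/\theta}(x_i(t))\big)\Big].
\end{align*}
The right-hand sides differ by at most $\EE_x[N_t]\,\norm{\theta u_t-u_{t/\theta}}$, which is $o(1/t)$ by \eqref{eq:mean} and Proposition \ref{prop:K}. Dividing by $u_t(x)$ and using Proposition \ref{prop:K} again,
\[
\lim_{t\to\infty}\EE_x\big[(1-\theta)^K\mid N_t>0\big]=1-\lim_{t\to\infty}\frac{u_{t+t/\theta}(x)}{u_t(x)}=\frac1{1+\theta}=\sum_{i\ge0}2^{-i-1}(1-\theta)^i .
\]
Thus $K$ converges in law to the offspring distribution of $\sG$. As $K$ is integer valued, this means that $\Delta_1(t,x)\to0$.

Now condition on $\mathcal F_t$ and on which particles are counted by $K$, and let $y_1,\dots,y_K$ be their positions. The subtrees of $\sS_t$ above the children of the root are then independent, and the $i$-th has the law of $\sS_t$ under $\PP_{y_i}(\,\cdot\mid N_t>0)$. Replacing them by independent copies of $\sG$ changes the conditional law of generations $0,\dots,k+1$ by at most $\sum_i\Delta_k(t,y_i)$. After this replacement, only the law of $K$ distinguishes the tree from $\sG$. A particle at $y$ is counted with probability $u_t(y)$, so averaging gives
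\[
\Delta_{k+1}(t,x)\le\Delta_1(t,x)+\frac{\psi_t[g_t](x)}{t\,u_t(x)},\qquad g_t(y):=t\,u_t(y)\,\Delta_k(t,y).
\]
By Proposition \ref{prop:K} the functions $g_t$ are uniformly bounded, and by the induction hypothesis they tend to $0$ pointwise. Hence \eqref{eq:mean} and dominated convergence give
\[
\psi_t[g_t](x)\le\vp(x)\langle g_t,\tvp\rangle+Ce^{-\eps t}\to0 .
\]
Since $t\,u_t(x)\to2\vp(x)/\Sigma>0$, the induction is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:clock}]
We share out the length of the tree among the vertices of the skeleton, and show that they receive about $\frac12\Sigma t^2$ each on average. For a point $q$ at height $kt$, its \emph{cell} is the set of its descendants with heights in $[(k+1)t,(k+2)t)$. Let $\ell(q)$ be the length of the cell. Note that the cell is empty unless $q\in\sS_t$, and that the cells partition the points of height at least $t$. The remaining points have total length $\ell_*:=\int_0^tN_r\,dr$. Set
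\[
Y(q):=\ell(q)-\tfrac12\Sigma t^2\,\I_{\{q\in\sS_t\}},
\]
which vanishes off the skeleton. List the $N_{kt}$ points at height $kt$ in depth-first order, and let $D_k$ be the largest absolute value of a partial sum of $Y$ along this list (with $D_k=0$ if the list is empty).

We first claim that, for $0\le j\le p$,
\begin{equation}\label{eq:det}
\big|\sigma_j-\tfrac12\Sigma t^2j\big|\le\ell_*+\tfrac12\Sigma t^2H_j+\sum_{k\ge0}D_k .
\end{equation}
Indeed, a point visited before time $\sigma_j$ either has height less than $t$ or lies in the cell of some $q_i$ with $i<j$. Conversely, let $J$ be the set of $i<j$ such that $q_i$ is not an ancestor of $q_j$, with $J=\{0,\dots,p-1\}$ if $j=p$. By (I), the cell of $q_i$ is fully explored by time $\sigma_j$ whenever $i\in J$. Thus
\[
\sum_{i\in J}\ell(q_i)\le\sigma_j\le\ell_*+\sum_{i<j}\ell(q_i),\qquad |J|=j-H_j .
\]
The set $\{q_i:i<j\}$ meets each generation of $\sS_t$ in an initial segment. So does $\{q_i:i\in J\}$, because by (I) an ancestor of $q_j$ is the last vertex of its generation to be visited before $q_j$. The sum of $Y$ over either set is therefore at most $\sum_kD_k$ in absolute value, and \eqref{eq:det} follows.

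Next we estimate $D_k$ under the unconditioned law $\PP_x$, for $t\ge1$. Given $\mathcal F_{kt}$, the variables $Y(q)$ at height $kt$ are independent. For a particle at position $y$, $Y(q)$ has the $\PP_y$-law of
\[
Y:=\int_t^{2t}N_r\,dr-\tfrac12\Sigma t^2\,\I_{\{N_t>0\}}.
\]
By \eqref{eq:mean} and Proposition \ref{prop:K}, each of these two terms has mean $t\vp(y)+o(t)$, uniformly in $y$. Hence $\kappa_t:=\sup_y|\EE_y[Y]|=o(t)$. By \eqref{eq:second} and Proposition \ref{prop:K},
\[
\EE_y[Y^2]\le2t\int_t^{2t}\EE_y[N_r^2]\,dr+Ct^4u_t(y)\le Ct^3 .
\]
Doob's $L^2$ inequality, applied to the centred partial sums, now gives
\[
\EE_x[D_k\mid\mathcal F_{kt}]\le\kappa_tN_{kt}+Ct^{3/2}\sqrt{N_{kt}} .
\]
For $k\ge1$, Cauchy--Schwarz shows that $\EE_x[\sqrt{N_{kt}}]^2\le\EE_x[N_{kt}]\,u_{kt}(x)\le C/(kt)$, and so
\[
\EE_x[D_k]\le C\kappa_t+\frac{Ct}{\sqrt k}.
\]
Also $\EE_x[\ell_*+D_0]\le Ct$, by \eqref{eq:mean} and Proposition \ref{prop:K}. Therefore, for any fixed integer $R\ge1$,
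\[
\EE_x\Big[\ell_*+\sum_{k<Rm}D_k\Big]\le CRm\kappa_t+Ct\sqrt{Rm}=o(n).
\]

Finally we condition on $\{N_n>0\}$. This event has probability asymptotic to $2\vp(x)/(\Sigma n)$, so the conditional expectation of $\ell_*+\sum_{k<Rm}D_k$ is $o(n^2)$. On $\{N_{Rn}=0\}$ we have $D_k=0$ for all $k\ge Rm$, and $t^2H_j\le Rn^2/m$ for all $j$. Since $\frac12\Sigma t^2j=n^2s_j$, we conclude from \eqref{eq:det} and Markov's inequality that, for every $\delta>0$,
\[
\limsup\,\PP_x\Big(\max_j\Big|\frac{\sigma_j}{n^2}-s_j\Big|>\delta\ \Big|\ N_n>0\Big)\le\lim\frac{u_{Rn}(x)}{u_n(x)}=\frac1R .
\]
As $R$ is arbitrary, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:main}

\noindent\textbf{Outline of the proof.} In Step 1 we couple the skeleton of $T$ with the geometric tree inside $\ee$. In Step 2 we read off the convergence of the height function, and then that of the tree.

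\subsubsection*{Step 1.}
Fix $m\ge1$ and let $t=n/m$. By \eqref{eq:cond}, conditioning on $N_n>0$ amounts to conditioning $\sS_t$ to reach generation $m-1$, which $\sG$ does with positive probability. Proposition \ref{prop:shape} therefore shows that the total variation distance between the law of $\sS_{n/m}$ under $\PP_x(\,\cdot\mid N_n>0)$ and the law of $\sG_m$ tends to $0$ as $n\to\infty$. This remains true if $m=m(n)$ tends to infinity sufficiently slowly. We fix such a choice with $m(n)\le\sqrt n$, so that also $t\to\infty$.

Couple the two discrete trees so that $\PP(\sS_t=\sG_m)\to1$. Then sample the conditioned branching process given $\sS_t$, and sample $\ee$ given $\sG_m$ according to the joint law in Lemma \ref{lem:embed}. On the event $\{\sS_t=\sG_m\}$ the two trees have the same $p$ and the same $H_0,\dots,H_p$, and we define
\[
\eta:=\frac{\Sigma}{2m^2}+|s_p-\tau|+\max_{0\le j\le p}\Big|\frac{H_j}m-\ee_{s_j}\Big|+\max_{0\le j\le p}\Big|\frac{\sigma_j}{n^2}-s_j\Big| .
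\]
Off this event, set $\eta:=1$. By Lemma \ref{lem:embed} and Proposition \ref{prop:clock}, $\eta\to0$ in probability.

\subsubsection*{Step 2.}
We work on $\{\sS_t=\sG_m\}$, and write $\omega$ for the modulus of continuity of $\ee$. Since $L=\sigma_p$, we have $|L/n^2-\tau|\le\eta$. If $n^2s\ge L$, then $h_{n^2s}=0$ and $\ee_s\le\omega(\eta)$. Otherwise $\sigma_j\le n^2s<\sigma_{j+1}$ for some $j<p$. In that case both $s_j$ and $s_{j+1}$ are within $\eta$ of $s$, and Lemma \ref{lem:sandwich} gives
\[
\ee_{s_{j+1}}-\eta-\frac1m\le\frac{h_{n^2s}}n\le\ee_{s_j}+\eta+\frac2m .
\]
Combining the two cases,
\[
\sup_{s\ge0}\Big|\frac{h_{n^2s}}n-\ee_s\Big|\le\omega(\eta)+\eta+\frac2m,
\]
which proves \eqref{eq:height}. By Lemma \ref{lem:coding}, $d_{\rm GHP}(\mathcal T_{n,x},\mathcal T_\ee)\to0$ in probability under the same coupling. Hence $\mathcal T_{n,x}$ converges to $\mathcal T_\ee$ in distribution for the Gromov--Hausdorff-weak topology. \qed

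\end{document}
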